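\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Quaternionic-K\"ahler heaven spaces from unconstrained data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
A real-analytic ${\rm SO}(3)$-connection on a manifold of dimension $2n+1$, subject only to the nonvanishing of one determinant, is induced from a germ unique, possibly indefinite, quaternionic-K\"ahler manifold of dimension $4n$. Locally, every quaternionic-K\"ahler metric of nonzero scalar curvature arises in this way. There are similar statements for hyper-K\"ahler metrics and at conformal infinity; the latter extends LeBrun's heaven space theorem to all dimensions with no integrability condition. These results follow from a solution of the analytic Cauchy problem along CR quaternionic submanifolds of any codimension. We also prove that the data giving Riemannian metrics satisfy the $h$-principle, even on closed manifolds.}
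\end{quote}

\section*{Introduction}

In this paper we show that quaternionic-K\"ahler geometry in dimension $4n$ is generated by geometric data in dimension $2n+1$ on which no differential equation is imposed.

For $n=1$ the phenomenon is classical. By LeBrun's theorem \cite{LeB}, any real-analytic conformal three-manifold is the conformal infinity of a self-dual Einstein metric, its \emph{heaven space}. Likewise, any real-analytic frame of closed two-forms on a three-manifold comes from a hyper-K\"ahler four-manifold \cite{AJS}, \cite{Bry2}. For the formulation of the four-dimensional theory in terms of connections see \cite{CJD}, \cite{Fin}, \cite{FHKS}.

For $n\geq2$, Biquard \cite{Biq} and Duchemin \cite{Duc} extended LeBrun's theorem to quaternionic contact manifolds. These have dimension $4n-1$ and are themselves the solutions of an overdetermined system (see \cite{MS}); the structures induced on hypersurfaces at finite distance are constrained as well \cite{dA}. Marchiafava, Ornea and Pantilie \cite{MOP} allowed higher codimension by introducing the CR quaternionic manifolds, and constructed their heaven spaces. Those heaven spaces are quaternionic manifolds and, in general, carry no quaternionic-K\"ahler metric.

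We determine exactly when a Hermitian metric on a real-analytic almost CR quaternionic manifold comes from a quaternionic-K\"ahler heaven space (Corollary \ref{cor:realiz}). The construction also works across conformal infinity (Theorem \ref{thm:qk}), where it contains the existence results of Biquard and Duchemin (Example \ref{exm:qc}). Its hypothesis is that a family of two-forms has a prescribed rank. In the lowest possible dimension, $2n+1$, the required upper bound on the rank holds for reasons of parity. This gives our main result (Theorem \ref{thm:free}). For example, let $F_1,F_2,F_3$ be the curvature forms of a real-analytic ${\rm SO}(3)$-connection on $M^{2n+1}$, and suppose that the $2n+1$ coefficients of the polynomial
\[
\bigl((F_2+\ii F_3)+2tF_1-t^2(F_2-\ii F_3)\bigr)^n
\]
form a frame of $\Lambda^{2n}T^*M\otimes\C$. Then $M$ lies in a germ unique quaternionic-K\"ahler $4n$-manifold which induces the given connection.

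We then show that this open condition is ample in the sense of Gromov. Hence any almost CR quaternionic structure of lowest dimension is homotopic to one induced from a Riemannian quaternionic-K\"ahler manifold, with scalar curvature of either sign (Theorem \ref{thm:h}). As an application, any open almost quaternionic $4n$-manifold with the homotopy type of a finite complex of dimension at most $4n/5$ carries a quaternionic-K\"ahler metric of positive scalar curvature (Theorem \ref{thm:open}). By contrast, the complete metrics of this kind are now known to be symmetric \cite{OAI}, \cite{HLW}.

By Cartan--K\"ahler theory, these metrics depend locally on $2n$ functions of $2n+1$ variables \cite{Bry1}, and the harmonic space method describes them locally by unconstrained prepotentials \cite{GIO}, \cite{DS}. What is new here is that the free data are Cauchy data: they are induced on a submanifold, require no choice of coordinates, and are global along it. The proofs use the twistor construction of \cite{HKLR}, Gindikin's point of view on families of two-forms \cite{Gin}, the Swann bundle \cite{Swa} (cf.\ \cite{GNW} for its use at infinity), and the linear algebra of \cite{MOP}.

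All our heaven spaces are germs. We prove nothing about completeness, so the existence of compact examples of negative scalar curvature which are not locally symmetric is left open. Real-analyticity cannot simply be dropped, even for $n=1$ \cite{Bry2}.

\section{Triples of two-forms and CR quaternionic vector spaces}\label{sec:lin}

Metrics may have any signature unless they are called Riemannian, and $n\geq1$. A \emph{triple} on a real vector space $U$ is a two-form $\omega=(\omega_1,\omega_2,\omega_3)$ with values in $\Imag\Hq=\R^3$. For $\zeta\in\C^3$ we put $\omega_\zeta=\sum\zeta_a\omega_a$, a two-form on $U^{\C}$. From now on $\zeta$ denotes a nonzero null vector. Such vectors form the cone over a conic $C\cong\C P^1$, and the functions of $\zeta$ homogeneous of degree one are the sections of $\ol(2)$. We write
\begin{equation}\label{e:t}
\omega_\pm=\omega_2\pm\ii\omega_3\,,\qquad \omega(t)=\omega_++2t\omega_1-t^2\omega_-\,.
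\end{equation}
Thus $\omega(t)=\omega_\zeta$ for $\zeta=(2t,1-t^2,\ii+\ii t^2)$, and $t$ is an affine coordinate on $C$.

Let $(E,g,I_1,I_2,I_3)$ be a hyper-Hermitian vector space of dimension $4n$. We say that it has \emph{signature} $(p,q)$ if $g$ has signature $(4p,4q)$. Its \emph{fundamental triple} $\omega^E_a=g(I_a\,\cdot\,,\cdot)$ determines the structure, through
\begin{equation}\label{e:recover}
\omega^E_3(I_1\,\cdot\,,\cdot)=\omega^E_2\quad\text{(and cyclically)},\qquad g=\omega^E_1(\cdot\,,I_1\,\cdot)\,.
\end{equation}
The kernel of $\omega^E_+$ is the $-\ii$ eigenspace of $I_1$. By rotating, we identify $C$ with the sphere of admissible complex structures of $E$. The quotients $E^{\C}/\ker\omega^E_\zeta$ form a holomorphic bundle over $C$, isomorphic to $2n\ol(1)$, whose space of sections is $E^{\C}$ (see \cite[\S3]{MOP}). We shall use the following converse (cf.\ \cite{HKLR}).

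\begin{lem}\label{lem:bundle}
Let $\E\cong2n\ol(1)$ be endowed with a nondegenerate holomorphic $\ol(2)$-valued two-form $\Omega$, and with a conjugation which covers $\zeta\mapsto\overline\zeta$ and takes $\Omega_\zeta$ to the conjugate of $\Omega_{\overline\zeta}$. Then
\[
\omega_\zeta(s,s')=\Omega_\zeta\bigl(s(\zeta),s'(\zeta)\bigr)
\]
defines the fundamental triple of a hyper-Hermitian structure on the space of real holomorphic sections of $\E$.
\end{lem}

\begin{proof}
The right hand side is a section of $\ol(2)$, so it is linear in $\zeta$, and it defines a real triple. The form $\Omega$ is just a linear symplectic form on $H^0(\E(-1))$, so $(\E,\Omega)$ is unique up to isomorphism. Hence the complexification of $\omega$ is isomorphic to that of the fundamental triple of $\Hq^n$. The real tensors defined by \eqref{e:recover} therefore satisfy the identities of a hyper-Hermitian structure.
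\end{proof}

Following \cite{MOP}, an injective linear map $\iota:U\to E$ is a \emph{linear CR quaternionic structure} if $\iota(U)+J\iota(U)=E$ for every admissible $J$. Equivalently, $U^{\C}\to E^{\C}/\ker\omega^E_\zeta$ is surjective for every $\zeta$. As $2n\ol(1)$ is not trivial, this surjectivity forces $\dim\iota(U)\geq2n+1$.

\begin{defn}
A triple $\omega$ on $U$ is \emph{$n$-regular} if $\omega=\iota^*\omega^E$ for a linear CR quaternionic structure $\iota:U\to E$, where $E$ is hyper-Hermitian of dimension $4n$.
\end{defn}

\begin{prop}\label{prop:regular}
A triple $\omega$ on $U$ is $n$-regular if and only if the following hold:

{\rm (a)} every $\omega_\zeta$ has rank $2n$;

{\rm (b)} the subspaces $\ker\omega_\zeta$ span $U^{\C}$;

{\rm (c)} their intersection is zero.

\noindent
In this case, any linear map $\iota$ to a hyper-Hermitian space $E$ of dimension $4n$, with $\iota^*\omega^E=\omega$, is a linear CR quaternionic structure and satisfies $\iota^{-1}(\ker\omega^E_\zeta)=\ker\omega_\zeta$. The pair $(E,\iota)$ is unique up to a unique isomorphism.
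\end{prop}

\begin{proof}
When (a) holds, let $\E$ be the bundle with fibres $U^{\C}/\ker\omega_\zeta$. A section of $\E^*$ is a constant covector annihilating all the kernels, so (b) means that $H^0(\E^*)=0$.

Let $\omega$ be $n$-regular. The surjectivity above gives (a) and $\E\cong2n\ol(1)$, whence (b). As $\ker\omega^E_+\cap\ker\omega^E_-=0$, we also have (c).

Conversely, assume (a), (b), (c). The forms $\omega_\zeta$ identify $\E$ with $\E^*(2)$, so $\E$ has rank and degree $2n$. By (b), each of its Birkhoff--Grothendieck summands has positive degree. Thus $\E\cong2n\ol(1)$, and Lemma \ref{lem:bundle} gives a hyper-Hermitian space $E$. The constant sections define $\iota:U\to E$ with $\iota^*\omega^E=\omega$.

Finally, let $\iota$ be any map as in the statement. By (a), it induces isomorphisms $\E_\zeta\to E^{\C}/\ker\omega^E_\zeta$, and by (c) it is injective. So it is a linear CR quaternionic structure, and $E^{\C}$ is canonically $H^0(\E)$. The isomorphism is unique because $\iota(U)$ generates $E$.
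\end{proof}

The \emph{signature} of an $n$-regular triple is that of $E$. As $H^1(\E)=0$, the pair $(E,\iota)$ depends smoothly (analytically) on a smooth (analytic) family of $n$-regular triples. In particular, the signature is locally constant.

\begin{cor}\label{cor:min}
If $\dim U=2n+1$, then $\omega$ is $n$-regular if and only if the $2n+1$ coefficients of $\omega(t)^n$ are linearly independent.
\end{cor}

\begin{proof}
The rank of $\omega_\zeta$ is at most $2n$. Equality holds if and only if $\omega_\zeta^n\neq0$, and then $\ker\omega_\zeta$ is spanned by the vector dual to $\omega_\zeta^n$ with respect to a volume form. So (a) and (b) imply that the coefficients are independent. Conversely, if they are independent, then $\omega_\zeta^n$ never vanishes and the kernels form a rational normal curve in $P(U^{\C})$. This gives (a), (b) and (c).
\end{proof}

\begin{exm}\label{exm:irr}
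Let $H=\C^2$ be the standard representation of ${\rm Sp}(1)$. Let $E_n$ be the real form of $S^{2n-1}H\otimes H$, with the quaternions acting on the second factor. The real form of its summand $S^{2n}H$ is the space $S^n_0\R^3$ of trace-free symmetric tensors, of dimension $2n+1$. Contraction with any nonzero covector maps $S^{2n}H$ onto $S^{2n-1}H$. Hence $S^n_0\R^3\subset E_n$ is an ${\rm SO}(3)$-equivariant linear CR quaternionic structure. Any hyper-Hermitian metric on $E_n$ induces an $n$-regular triple on this subspace, so all signatures occur in Corollary \ref{cor:min}.
\end{exm}

\section{Hyper-K\"ahler manifolds as heaven spaces}

A triple of two-forms on a manifold is $n$-regular if it is so at each point. By Hitchin's lemma \cite[Lemma 6.8]{Hit}, whose proof applies in any signature, a hyper-K\"ahler structure on a $4n$-manifold is the same as a closed $n$-regular triple. In this section and the next two, manifolds, maps and tensors are real-analytic.

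\begin{thm}\label{thm:hk}
Let $\omega$ be a closed $n$-regular triple on $M$. Then there is an embedding $j$ of $M$ into a hyper-K\"ahler manifold $(N^{4n},\omega^N)$ such that $j^*\omega^N=\omega$.

If $j'$ is any map from $M$ to a hyper-K\"ahler $4n$-manifold $(N',\omega')$ with $j'^*\omega'=\omega$, then there is a unique germ along $j(M)$ of a map $\psi:N\to N'$ with $\psi^*\omega'=\omega^N$ and $\psi\circ j=j'$.
\end{thm}

\begin{proof}
\emph{Local existence.} Fix $x\in M$ and extend $\omega$ holomorphically to a complexification $M^{\C}$ of a neighbourhood of $x$. The identity $\omega_\zeta^{n+1}=0$ persists. Since $C$ is compact, we may shrink $M^{\C}$ so that $\omega_\zeta^n$ vanishes nowhere, for every $\zeta$. The kernels of the $\omega_\zeta$ then form a holomorphic distribution $K$ on $Y=M^{\C}\times C$, tangent to the first factor. It is involutive because the $\omega_\zeta$ are closed, and it is preserved by the conjugation $(y,\zeta)\mapsto(\overline y,\overline\zeta)$.

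Apply Lemma \ref{lem:leaf} to the curve $\{x\}\times C$. We obtain a neighbourhood $V$ of it and a holomorphic submersion $q:V\to Z$, with connected fibres and $\ker\dif q=K$. The conjugation and the projection to $C$ descend to $Z$. The forms $\omega_\zeta$ are basic, so they descend to an $\ol(2)$-valued holomorphic symplectic form $\Omega$ on the fibres of $Z\to C$.

For $y$ near $x$, the map $s_y=q(y,\cdot)$ is a section of $Z\to C$. The normal bundle of $s_x$ has fibres $T^{\C}_xM/\ker\omega_\zeta$, so it is $2n\ol(1)$. By Kodaira's theorem \cite{Kod}, the sections near $s_x$ form a complex manifold $N^{\C}$ of dimension $4n$, whose tangent spaces are the spaces of sections of the normal bundles. These bundles remain isomorphic to $2n\ol(1)$, as this bundle is rigid. The conjugation acts on $N^{\C}$ and fixes $s_x$, so its fixed point set $N$ is a real form of $N^{\C}$.

Let ${\rm ev}_\zeta$ denote the evaluation of sections at $\zeta$, and put $\omega^N_\zeta={\rm ev}_\zeta^*\Omega_\zeta$. By Lemma \ref{lem:bundle}, this defines an $n$-regular triple on $N$. It is closed because each $\Omega_\zeta$ is closed and the null vectors span $\C^3$. The map $j(y)=s_y$ is holomorphic and preserves the real points. As ${\rm ev}_\zeta\circ j=q(\cdot\,,\zeta)$, we have $j^*\omega^N=\omega$. By Proposition \ref{prop:regular}, $j$ is an immersion.

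\emph{Local uniqueness.} Apply the same construction to $(N',\omega')$ at $j'(x)$, obtaining $q':V'\to Z'$. For dimensional reasons, it identifies $N'$, near $j'(x)$, with the manifold of real sections of $Z'$. By Proposition \ref{prop:regular} and analytic continuation, near $\{x\}\times C$ the map $q'\circ(j'\times{\rm Id})$ is a submersion whose differential has kernel $K$. After shrinking $V$, it descends to a local biholomorphism $Z\to Z'$ over $C$ which preserves the symplectic forms and the conjugations. Composing real sections with it gives $\psi$ near $j(x)$.

Any such $\psi$ is an isometry commuting with the $I_a$. Its differential at $j(x)$ is determined, because $T_xM$ generates $T_{j(x)}N$ over $\Hq$. So its germ is unique.

\emph{Patching.} The local solutions are related along the overlaps by unique germs of isomorphisms, which therefore satisfy the cocycle condition. After shrinking, they glue to a Hausdorff manifold containing $M$, exactly as in the construction of a complexification \cite{WB}. The local maps $\psi$ agree by uniqueness, and define a germ along $j(M)$.
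\end{proof}

\section{Quaternionic-K\"ahler manifolds as heaven spaces}

As usual, a quaternionic-K\"ahler four-manifold means an Einstein manifold whose Weyl tensor vanishes on the bundle of fundamental two-forms.

Let $Q$ be an oriented Euclidean vector bundle of rank three. Locally, a metric connection on $Q$ is an $\Imag\Hq$-valued one-form $A$. We use left principal bundles, so its curvature is $F=\dif A-A\wedge A$, a two-form with values in $Q$. Regularity is invariant under rotations, so it makes sense for such forms. If $Q$ is the bundle of admissible endomorphisms of a quaternionic-K\"ahler $4n$-manifold, with the Levi-Civita connection, then
\begin{equation}\label{e:nu}
F=\nu\,\omega\,,\qquad \nu=\frac{\rm scal}{8n(n+2)}\,,
\end{equation}
where $\omega$ is the fundamental triple (see \cite[Chapter 14]{Bes}; the constant can be read off from $\Hq P^n$). We call the metric \emph{normalized} if $\nu=1$. Thus a normalized metric $g$ which is negative definite corresponds to a Riemannian metric $-g$ of negative scalar curvature.

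To include conformal infinity we allow the connection to have a pole. Let $G=\Hq^*/\{\pm1\}$, and let $P\to M$ be a left principal $G$-bundle. Denote by $X_u$ the vector field generated by $u\in\Hq$, and by $X_0,\dots,X_3$ those generated by the standard basis.

\begin{defn}
A \emph{Swann form} over $M$ is an $\Imag\Hq$-valued one-form $\Theta$ on $P$ such that, for some function $f$ on $P$,
\[
\lambda^*\Theta=\lambda\,\Theta\,\overline\lambda\quad(\lambda\in G)\,,\qquad \Theta(X_u)=f\Imag u\quad(u\in\Hq)\,.
\]
It is \emph{of type $n$} if $\dif\Theta$ is $(n+1)$-regular. Its \emph{infinity} is the subset of $M$ over which $f=0$.
\end{defn}

In a local trivialization $P=G\times M$, write $\lambda^{-1}\dif\lambda=\sigma_0+s$, with $\sigma_0$ real and $s$ imaginary. The Swann forms are exactly the forms
\begin{equation}\label{e:swann}
\Theta=\lambda\,(fs+\eta)\,\overline\lambda\,,
\end{equation}
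where now $f$ is a function and $\eta$ is an $\Imag\Hq$-valued one-form on $M$, both arbitrary. As $\dif s=-s\wedge s$, at $\lambda=1$ we have
\begin{equation}\label{e:dTheta}
\dif\Theta=f\,(2\sigma_0\wedge s+s\wedge s)+2\sigma_0\wedge\eta+s\wedge\eta+\eta\wedge s+\dif f\wedge s+\dif\eta\,.
\end{equation}
Put $a=2(\sigma_0+\ii s_1)$, $b=s_+$ and $\gamma=\dif f+2\ii\eta_1$. Then
\begin{equation}\label{e:plus}
\dif\Theta_+=f\,a\wedge b+a\wedge\eta_++\gamma\wedge b+\dif\eta_+\,.
\end{equation}
Off the infinity, the set $\{|f|=1\}\subset P$ is a principal ${\rm SO}(3)$-bundle on which $\Theta/f$ is a connection. Its local form is $A=\eta/f$, so its curvature is
\begin{equation}\label{e:F}
F=\frac{\dif\eta}{f}-\frac{\beta}{f^2}\,,\qquad\text{where }\ \beta=\dif f\wedge\eta+\eta\wedge\eta\,,\quad\beta_+=\gamma\wedge\eta_+\,.
\end{equation}
Conversely, any ${\rm SO}(3)$-connection defines a Swann form, with $f=1$ and $\eta=A$ in \eqref{e:swann}.

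\begin{lem}\label{lem:swann}
{\rm (i)} At a point of $P$ where $f=\varepsilon=\pm1$, the triple $\varepsilon\,\dif\Theta$ is the direct sum of a positive definite triple on the vertical space $\Hq$ and of $F$ on the horizontal space. Thus, off the infinity, $\Theta$ is of type $n$ if and only if $F$ is $n$-regular.

{\rm (ii)} If $\Theta$ is of type $n$, then $X_a=I_aX_0$, for $a=1,2,3$, in the hyper-Hermitian space of $\dif\Theta$ at any point of $P$.
\end{lem}

\begin{proof}
For (i), choose the trivialization so that $f\equiv\varepsilon$ in \eqref{e:swann} and $\eta$ vanishes at the point. Then \eqref{e:dTheta} becomes $\varepsilon\,\dif\Theta=(2\sigma_0\wedge s+s\wedge s)+F$. The bracket is twice the fundamental triple of $\Hq$. Now apply Proposition \ref{prop:regular}.

For (ii), Cartan's formula gives $i_{X_0}\dif\Theta_+=2\Theta_+$ and $i_{X_1}\dif\Theta_+=2\ii\Theta_+$. So $X_0+\ii X_1$ lies in the kernel of $\dif\Theta_+$, and hence, by Proposition \ref{prop:regular}, in the $-\ii$ eigenspace of $I_1$. This means that $X_1=I_1X_0$. Permute the indices cyclically.
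\end{proof}

The next fact is essentially due to Swann \cite{Swa}.

\begin{prop}\label{prop:top}
Let $\Theta$ be a Swann form of type $n$ over a manifold $N$ of dimension $4n$. Its infinity is empty or a hypersurface. On the complement, $F$ is the fundamental triple of a normalized quaternionic-K\"ahler metric, whose Levi-Civita connection induces $\Theta/f$.
\end{prop}

\begin{proof}
The triple $\dif\Theta$ defines a hyper-K\"ahler metric $\widetilde g$ on $P$. Cartan's formula and Lemma \ref{lem:swann}(ii) give
\[
2\Theta_a=\widetilde g(X_a,\cdot)\,,\qquad \dif f=-i_{X_1}\dif\Theta_1=\widetilde g(X_0,\cdot)\,.
\]
So $\dif f$ vanishes nowhere on $P$, which proves the first assertion.

Off the infinity, $F$ defines an almost quaternionic Hermitian structure with metric $g$. By Lemma \ref{lem:swann}(i), the projection $(\{f=\varepsilon\},\varepsilon\widetilde g)\to(N,g)$ is a semi-Riemannian submersion. Its horizontal distribution is $D=(\Hq X_0)^\perp$, which is also that of $\Theta/f$. Along a horizontal curve, the Levi-Civita connection of $g$ is the $D$-component of that of $\widetilde g$. This commutes with the $I_a$, since they are parallel and preserve $D$. Hence the Levi-Civita connection of $g$ preserves $Q$ and induces $\Theta/f$ on it. The curvature of $Q$ is the fundamental triple, by construction. For $n=1$ this says that $g$ is Einstein and half conformally flat, and for all $n$ it gives $\nu=1$.
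\end{proof}

\begin{thm}\label{thm:qk}
Any Swann form of type $n$ over $M$ is the restriction of a Swann form of type $n$ over a manifold $N\supseteq M$ of dimension $4n$. The germ of this extension along $M$ is unique up to a unique isomorphism.
\end{thm}

We call $N$ the \emph{heaven space} of the Swann form.

\begin{proof}
By the patching argument of Theorem \ref{thm:hk}, it suffices to work near a point of $M$. Let $p\in P$ lie over it. Theorem \ref{thm:hk} embeds $(P,\dif\Theta)$ into a hyper-K\"ahler manifold $(\widetilde P,\widetilde\omega,\widetilde g)$ of dimension $4n+4$.

For $\lambda\in G$, the triple $\lambda\widetilde\omega\overline\lambda$ is also hyper-K\"ahler, with metric $|\lambda|^2\widetilde g$. By the uniqueness in Theorem \ref{thm:hk}, the action of $\lambda$ on $P$ has a unique germ of extension $\widetilde\lambda$ such that $\widetilde\lambda^*\widetilde\omega=\lambda\widetilde\omega\overline\lambda$. As $\widetilde\lambda$ is a homothety, near $p$ it equals
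\[
\exp_{\lambda p}\circ\,\dif\widetilde\lambda_p\circ\exp_p^{-1}.
\]
Here $\dif\widetilde\lambda_p$ is determined by its restriction to $T_pP$, so it is analytic in $\lambda$. We thus obtain a local action of $G$ near $p$, whose generators we again denote by $X_u$.

The flows of $X_0$ and $X_1$ multiply $\widetilde\omega_+$ by constants, so they preserve $I_1$. Therefore $X_1-I_1X_0$ is an $I_1$-holomorphic vector field. By Lemma \ref{lem:swann}(ii), it vanishes on $P$. As $TP+I_1TP=T\widetilde P|_P$, a holomorphic function which vanishes on $P$ vanishes near $P$. The same applies to the other indices, so $X_a=I_aX_0$ on a neighbourhood of $p$ in $\widetilde P$.

Define $\widetilde\Theta=\frac12i_{X_0}\widetilde\omega$. It restricts to $\Theta$ on $P$, and $\dif\widetilde\Theta=\widetilde\omega$. It is equivariant because $X_0$ is central. Also,
\[
\widetilde\Theta_a(X_0)=0\,,\qquad\widetilde\Theta_a(X_b)=\tfrac12\,\widetilde g(X_0,X_0)\,\delta_{ab}\,.
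\]
Choose a local section of $P\to M$ through $p$, and extend its image to a $4n$-dimensional submanifold $N\subset\widetilde P$ transverse to the orbits. The local action identifies a neighbourhood of $p$ with an open subset of $G\times N$, on which $\widetilde\Theta$ has the form \eqref{e:swann}. That formula extends $\widetilde\Theta$ to $G\times N$. By equivariance, the extension is of type $n$ and restricts to $\Theta$ over $M$.

Suppose that we have two extensions. Their principal bundles are hyper-K\"ahler manifolds containing $(P,\dif\Theta)$, so they are related near $p$ by a unique isomorphism $\psi$ fixing $P$. By the uniqueness of $\widetilde\lambda$, the map $\psi$ commutes with the local actions. So it preserves the Swann forms, which equal $\frac12i_{X_0}\widetilde\omega$, and it extends uniquely to a germ of isomorphism of principal bundles.
\end{proof}

An \emph{almost CR quaternionic structure} on $M$ is a bundle map $\iota$ from $TM$ to a quaternionic vector bundle $E$ which is a linear CR quaternionic structure at each point \cite{MOP}. The following is the metric counterpart of \cite[Corollary 5.4]{MOP}. It requires no connection on $E$.

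\begin{cor}\label{cor:realiz}
Let $(E,\iota)$ be an almost CR quaternionic structure on $M$, with $E$ of rank $4n$ and with bundle of admissible endomorphisms $Q$. Let $g$ be a Hermitian metric on $E$, let $\omega=\iota^*\omega^E$, and let $\nu\in\R$. The following are equivalent:

{\rm (i)} $M$ embeds into a quaternionic-K\"ahler manifold $N$ of scalar curvature $8n(n+2)\nu$ so that $TN|_M=E$, compatibly with $\iota$, $Q$ and $g$;

{\rm (ii)} $Q$ has a metric connection $A$ with $\dif^A\omega=0$ and $F=\nu\omega$.

\noindent
Given $A$ as in {\rm (ii)}, there is exactly one germ $N$ as in {\rm (i)} which induces it.
\end{cor}

\begin{proof}
That (i) implies (ii) follows from \eqref{e:nu}. Assume (ii). If $\nu\neq0$, then $F$ is $n$-regular, with Hermitian bundle $(E,\nu g)$. Apply Theorem \ref{thm:qk} and Proposition \ref{prop:top} to the Swann form of $A$, and divide the resulting metric by $\nu$. Proposition \ref{prop:regular} identifies $TN|_M$ with $E$. By \eqref{e:nu} and Lemma \ref{lem:swann}(i), any $N$ inducing $A$ gives an extension of this Swann form, whence uniqueness. If $\nu=0$, apply Theorem \ref{thm:hk} in local parallel frames of $Q$ and patch.
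\end{proof}

\begin{exm}\label{exm:qc}
Let $M^{4n-1}$, $n\geq2$, be a quaternionic contact manifold. It carries a distribution $D=\ker\eta$ of corank three, where $\eta$ is defined locally up to the action of $G$, and $\dif\eta|_D$ is the fundamental triple of a Riemannian metric. Thus \eqref{e:swann}, with $f=0$, is a global Swann form. There are Reeb fields $\xi_a$ with
\[
\eta_a(\xi_b)=\delta_{ab}\,,\qquad(i_{\xi_a}\dif\eta_b+i_{\xi_b}\dif\eta_a)|_D=0\,.
\]
This is a theorem for $n\geq3$ \cite{Biq}; for $n=2$ it is the integrability condition of \cite{Duc}, which we assume.

By \eqref{e:plus}, the kernel of $\dif\Theta_+$ meets the vertical space in $\{a=b=0\}$. It projects onto the kernel of the restriction of $\dif\eta_+$ to $\ker\eta_+\cap\ker\eta_1=D^{\C}\oplus\C\xi_+$, which is $\ker(\dif\eta_+|_D)\oplus\C\xi_+$. By rotating, we obtain (a), (b) and (c) of Proposition \ref{prop:regular}, so $\Theta$ is of type $n$.

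The line $\Hq X_0$ is null and $(\Hq X_0)^\perp/\Hq X_0=D$, so $\dif\Theta$ has signature $(n,1)$. By Lemma \ref{lem:swann}(i), the side $f<0$ of the heaven space carries a Riemannian quaternionic-K\"ahler metric of negative scalar curvature, whose pole along $M$ is given by \eqref{e:F}. This recovers the fillings of \cite{Biq} and \cite{Duc}.
\end{exm}

\section{Unconstrained data in dimension $2n+1$}

With the notation of \eqref{e:t}, \eqref{e:swann} and \eqref{e:F}, we associate to a Swann form the polynomial
\begin{equation}\label{e:Phi}
\Phi(t)=f\,\dif\eta(t)^n-n\,\beta(t)\wedge\dif\eta(t)^{n-1}.
\end{equation}
It has degree at most $2n$, and its coefficients are $2n$-forms on $M$. As $\beta(t)$ is decomposable, $\Phi(t)=f^{n+1}F(t)^n$ off the infinity.

\begin{prop}\label{prop:Phi}
A Swann form over $M^{2n+1}$ is of type $n$ if and only if the $2n+1$ coefficients of $\Phi(t)$ are linearly independent at each point.
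\end{prop}

\begin{proof}
By \eqref{e:plus}, $\dif\Theta_+$ descends to the quotient of $T^{\C}P$ by the vertical plane $W_+=\{a=b=0\}$. This quotient has dimension $2n+3$, so the rank of $\dif\Theta_+$ is at most $2n+2$. The part of $(\dif\Theta_+)^{n+1}$ which contains both $a$ and $b$ is
\[
(n+1)\,a\wedge b\wedge\bigl(f\,\dif\eta_+^n-n\,\gamma\wedge\eta_+\wedge\dif\eta_+^{n-1}\bigr)=(n+1)\,a\wedge b\wedge\Phi(0)\,.
\]
Hence the rank is $2n+2$ if $\Phi(0)\neq0$. Whenever the rank is $2n+2$, the line $\ker\dif\Theta_+/W_+$ projects onto the span of the vector dual to $\Phi(0)$. By rotating, we obtain the same statements at every point of $C$, with vertical planes $W_\zeta$. These planes span $\Hq\otimes\C$ and have zero intersection.

If $\Theta$ is of type $n$, then the projections of the kernels span $T^{\C}M$, so the coefficients are independent. Conversely, suppose that they are independent. Then every $\dif\Theta_\zeta$ has rank $2n+2$, its kernel meets the vertical space exactly in $W_\zeta$, and the projections of the kernels form a rational normal curve. So (a), (b) and (c) of Proposition \ref{prop:regular} hold.
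\end{proof}

We can now state the main result. We call a polynomial of degree at most $2n$, with coefficients in $\Lambda^{2n}T^*M\otimes\C$, \emph{nondegenerate} if its coefficients form a frame.

\begin{thm}\label{thm:free}
Let $\dim M=2n+1$.

{\rm (i)} Any ${\rm SO}(3)$-connection on $M$ with $F(t)^n$ nondegenerate is induced by an embedding of $M$ into a germ unique normalized quaternionic-K\"ahler manifold of dimension $4n$.

{\rm (ii)} Any closed triple on $M$ with $\omega(t)^n$ nondegenerate is induced by an embedding of $M$ into a germ unique hyper-K\"ahler manifold of dimension $4n$.

{\rm (iii)} Let $D\subset TM$ have corank three, let $TM/D$ carry an oriented conformal structure, and let $\eta$ denote a local oriented conformal coframe of $TM/D$. If $(\eta\wedge\eta)(t)\wedge\dif\eta(t)^{n-1}$ is nondegenerate, then these data are induced by an embedding of $M$ into the infinity of a germ unique heaven space of dimension $4n$, which is quaternionic-K\"ahler off its infinity.

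Conversely, any normalized quaternionic-K\"ahler manifold and any hyper-K\"ahler manifold is obtained, near each of its points, from {\rm (i)} and {\rm (ii)}, respectively. Any heaven space is obtained from {\rm (iii)} near each point of its infinity.
\end{thm}

\begin{proof}
Assertion (ii) follows from Corollary \ref{cor:min} and Theorem \ref{thm:hk}. The data in (i) and (iii) are Swann forms with $f=1$ and $f=0$, respectively. So these assertions follow from Proposition \ref{prop:Phi}, Theorem \ref{thm:qk} and Proposition \ref{prop:top}.

For the converse, Example \ref{exm:irr} gives a CR quaternionic subspace of dimension $2n+1$ in any tangent space $T_xN$. Restrict the structure to a submanifold $M$ tangent to it. The data are nondegenerate at $x$, hence near $x$. At a point of the infinity, $T_xN=T_pP/\Hq X_0$ is still a quaternionic vector space, and the preimage in $T_pP$ of a CR quaternionic subspace is CR quaternionic. As $2n+1<4n$ and ${\rm GL}(n,\Hq)$ is transitive on real hyperplanes, we may choose $M$ inside the infinity.
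\end{proof}

In (i) and (ii), the signature of the metric is that of $F$ and $\omega$. In (iii), one side of the infinity is Riemannian, up to sign, if $\dif\Theta$ has signature $(n,1)$ or $(1,n)$. So in each case the data giving Riemannian metrics are those whose one-jets lie in a certain nonempty open set.

\begin{exm}
Let $n=1$. Then (ii) is the thickening theorem of \cite{AJS}, \cite{Bry2}. In (iii) we have $D=0$, the data are an oriented conformal structure, and nondegeneracy is automatic. By \eqref{e:F}, the tensor $-f^2g$ extends across $M=\{f=0\}$, where it equals $\frac12\dif f^2+2\sum\eta_a^2$. This is LeBrun's theorem \cite{LeB}.
\end{exm}

\begin{rem}
A connection on $M^{2n+1}$ consists of $3(2n+1)$ functions. Of these, three account for gauge transformations, $2n+1$ for diffeomorphisms, and $2n-1$ for the position of $M$ in its heaven space. There remain $2n$ functions of $2n+1$ variables, in agreement with \cite[Table I]{Bry1}.
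\end{rem}

\section{The $h$-principle for unconstrained data}

A subset of an affine space is \emph{ample} if the convex hull of each of its path components is the whole space. A first order differential relation is ample if it meets each principal affine subspace in an ample set. Here a principal subspace consists of the one-jets with a given restriction to a tangent hyperplane. By Gromov's theorem (\cite[\S2.4]{Gro}, \cite[Chapter 18]{EM}), any formal solution of an open ample relation is homotopic, through formal solutions, to a genuine solution. On a compact manifold the latter can be taken $C^0$-close to the section underlying the formal solution.

\begin{lem}\label{lem:ample}
Let $\dim U=2n+1$, let $U'\subset U$ be a hyperplane, and let $S$ be the affine space of triples on $U$ with a given restriction to $U'$. The $n$-regular triples form an open ample subset of $S$.
\end{lem}

\begin{proof}
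Openness follows from Corollary \ref{cor:min}. Choose $e\in U\setminus U'$ and identify $S$ with the vector space ${\rm Hom}(U',\R^3)$ by $\omega\mapsto(i_e\omega)|_{U'}$.

Let $\omega=\iota^*\omega^E\in S$ be $n$-regular. For $v\in E$, let $\iota_v$ agree with $\iota$ on $U'$ and send $e$ to $v$. Then $\omega_v=\iota_v^*\omega^E$ lies in $S$ and depends linearly on $v$.

The kernels of the $\omega_\zeta$ form a rational normal curve, so only finitely many of them lie in $U'^{\,\C}$. Hence $B_J=\iota(U')+J\iota(U')$ equals $E$ for all but finitely many admissible $J$. For each exceptional $J$, the space $B_J$ is a complex hyperplane of $(E,J)$, because $\iota(U)+J\iota(U)=E$. Let $E^\circ$ be the complement of these finitely many subspaces. For $v\in E^\circ$ we have $\iota_v(U)+J\iota_v(U)=E$ for all $J$. This forces $\dim\iota_v(U)\geq2n+1$, so $\iota_v$ is injective and $\omega_v$ is $n$-regular.

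The removed subspaces have real codimension two, so $E^\circ$ is path connected. It contains all nonzero real multiples of $\iota(e)$. Therefore the path component of $\omega$ contains all nonzero multiples of $\omega$, taken in the vector space $S$. Thus each path component is a nonempty open set invariant under $\R\setminus\{0\}$. Its convex hull is a cone containing a neighbourhood of the origin, so it is $S$.
\end{proof}

\begin{thm}\label{thm:h}
Let $M^{2n+1}$ be a real-analytic manifold, and let $(E,\iota)$ be a smooth almost CR quaternionic structure on it, with $E$ of rank $4n$. Let $\varepsilon=\pm1$. Then $(E,\iota)$ is homotopic to the structure induced by an embedding of $M$ into a Riemannian quaternionic-K\"ahler $4n$-manifold whose scalar curvature has sign $\varepsilon$.

If $M$ is compact, the connection induced on $Q$ can be taken $C^0$-close to any given metric connection.
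\end{thm}

\begin{proof}
Endow $Q$ with a compatible real-analytic structure. Consider the one-jets of metric connections on $Q$ whose curvature is $n$-regular and definite of sign $\varepsilon$. This relation is open. Consider a principal subspace associated with a hyperplane $\ker\tau$. The curvature maps it affinely onto the space $S$ of all triples $F+\tau\wedge\alpha$, where $\alpha\in T^*M\otimes Q$. As the signature is locally constant, Lemma \ref{lem:ample} shows that the relation is ample.

Choose a Riemannian Hermitian metric on $E$. Any connection underlies a section of the one-jet bundle whose formal curvature is $\varepsilon\,\iota^*\omega^E$, and this is a formal solution. Gromov's theorem gives a smooth solution whose curvature is homotopic to $\varepsilon\,\iota^*\omega^E$ through $n$-regular triples. By Grauert's approximation theorem \cite{Gra} and openness, we may take the solution to be real-analytic. Theorem \ref{thm:free}(i) gives a normalized metric $g$, and $\varepsilon g$ is the required Riemannian metric. By Proposition \ref{prop:regular}, the homotopy of triples gives a homotopy of almost CR quaternionic structures.
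\end{proof}

\begin{cor}
{\rm (i)} Let $Q$ be an oriented Euclidean bundle of rank three over $M^{2n+1}$, and let $\varepsilon=\pm1$. Then $M$ is a CR quaternionic submanifold of a Riemannian quaternionic-K\"ahler $4n$-manifold which induces $Q$ and has scalar curvature of sign $\varepsilon$ if and only if $TM\cong L\otimes S^n_0Q$ for some real line bundle $L$.

{\rm (ii)} If $M^{2n+1}$ is closed and parallelizable, then it is a CR quaternionic submanifold of a Riemannian hyper-K\"ahler $4n$-manifold whose K\"ahler forms restrict to any three prescribed classes in $H^2(M,\R)$.
\end{cor}

\begin{proof}
For such a submanifold, Corollary \ref{cor:min} shows that $F^n$ induces an isomorphism $S^n_0Q\to\Lambda^{2n}T^*M=TM\otimes\det T^*M$. Conversely, Example \ref{exm:irr}, associated with $Q$ and tensored with $L$, gives an almost CR quaternionic structure. So (i) follows from Theorem \ref{thm:h}.

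For (ii), represent the classes by a closed real-analytic triple $\omega^0$. Repeat the proof of Theorem \ref{thm:h} for the operator $\alpha\mapsto\omega^0+\dif\alpha$, and apply Theorem \ref{thm:free}(ii).
\end{proof}

Finally, we combine the unconstrained data with Theorem \ref{thm:qk} to reach more general tangent bundles.

\begin{thm}\label{thm:open}
Let $X^{4n}$ be a connected noncompact manifold, homotopy equivalent to a finite complex of dimension at most $k$, where $k\geq1$ and $k+\lfloor k/4\rfloor\leq n$. Let $\varepsilon=\pm1$. Any almost quaternionic structure on $X$ is homotopic to that of a Riemannian quaternionic-K\"ahler metric whose scalar curvature has sign $\varepsilon$.
\end{thm}

\begin{proof}
Let $Q$ be the bundle of admissible endomorphisms of $TX$, and put $r=n-k$, so that $k\leq4r+3$. In dimension $2k+1$, every stable vector bundle over a finite $k$-complex is the tangent bundle of a thickening \cite{Wal}. So there is a real-analytic manifold $M^{2k+1}$, homotopy equivalent to $X$, with $TM\cong S^k_0Q$. Here we use the homotopy equivalence to identify bundles over $M$ and over $X$.

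By Example \ref{exm:irr} and Theorem \ref{thm:h}, $Q$ has a real-analytic connection over $M$ whose curvature is $k$-regular and definite of sign $\varepsilon$. Let $\Theta$ be its Swann form, and let $E_0$ be the quaternionic bundle of rank $4k$ determined by its curvature. As ${\rm Sp}(n)/{\rm Sp}(r)$ is $(4r+2)$-connected, we have $TX\cong E_0\oplus V$ for a quaternionic bundle $V$ of rank $4r$, with the same $Q$.

Give $V$ a real-analytic Riemannian Hermitian metric, and choose a real-analytic connection on its associated ${\rm Sp}(r)/\{\pm1\}$-bundle. Locally, the points of $V$ are row vectors $v\in\Hq^r$, and the connection is an $\mathfrak{sp}(r)$-valued one-form $B$ acting on the right. With $\lambda$ as in \eqref{e:swann} and $w=\lambda v$, put
\[
\Theta'=\Theta+\tfrac{\varepsilon}{2}\Imag\bigl((\dif w+wB)\,\overline w^{\,T}\bigr)\,.
\]
This does not depend on the trivializations. It is a Swann form over the total space of $V$, with $f=1+\frac\varepsilon2|v|^2$ in \eqref{e:swann}.

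We claim that $\Theta'$ is of type $n$ near the zero section. Write $w=z+z'\jj$, with $z,z'\in\C^r$. The $+$ component of $\Imag\bigl((u+u'\jj)\overline w^{\,T}\bigr)$ is $u'z^T-uz'^T$, and $wB$ is complex linear in $(z,z')$. Together with \eqref{e:plus}, this shows that $\dif\Theta'_+$ involves only $a$, $b$, $\dif z$, $\dif z'$ and one-forms on $M$. These span a space of dimension $2+2r+(2k+1)=2n+3$. So $\dif\Theta'_+$ has rank at most $2n+2$ everywhere and, by equivariance, so does every $\dif\Theta'_\zeta$. Along $v=0$, the triple $\dif\Theta'$ is the direct sum of $\dif\Theta$ and $\varepsilon$ times the fundamental triple of $\Hq^r$, so it is $(n+1)$-regular. Given the upper bound on the rank, the conditions of Proposition \ref{prop:regular} are open. This proves the claim.

Theorem \ref{thm:qk} and Proposition \ref{prop:top} now give a Riemannian quaternionic-K\"ahler manifold $N^{4n}\supset M$, with scalar curvature of sign $\varepsilon$, such that $TN|_M=E_0\oplus V$. Hence there is a quaternionic bundle map $TX\to TN$ which is bijective on the fibres. As $X$ is open, Hirsch's theorem \cite{Hir} deforms it, through fibrewise isomorphisms, to the differential of a local diffeomorphism $X\to N$. Pull back the metric of $N$.
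\end{proof}

\appendix
\section{Leaf spaces near a compact transversal}

We include a proof of the following standard fact.

\begin{lem}\label{lem:leaf}
Let $K$ be an involutive holomorphic distribution on a complex manifold $Y$, and let $C\subset Y$ be a compact submanifold with $TC\cap K=0$. Let $\tau$ be a conjugation of $Y$ which preserves $K$ and $C$. Then $C$ has arbitrarily small $\tau$-invariant neighbourhoods $V$ admitting a holomorphic submersion $q:V\to Z$, onto a Hausdorff complex manifold, such that $\ker\dif q=K$, the fibres of $q$ are connected, and $q|_C$ is an embedding. Moreover, $\tau$ descends to $Z$.
\end{lem}

\begin{proof}
Choose a smooth $\tau$-invariant Riemannian metric on $Y$. Exponentiate a small disc bundle in the orthogonal complement of $TC\oplus K$ along $C$. This gives a $\tau$-invariant smooth submanifold $Z\supseteq C$ with $TZ\oplus K=TY|_Z$.

The exponential maps of the leaves, for their induced metrics, define a smooth $\tau$-equivariant map from a neighbourhood of the zero section of $K|_Z$ to $Y$. This map is the identity on the compact set $C$, and its differential is invertible there. After shrinking $Z$, it is therefore a diffeomorphism from a small disc bundle onto a neighbourhood $V$ of $C$. Let $q:V\to Z$ be the bundle projection. Its fibres are open discs in the leaves.

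Local holomorphic first integrals of $K$ restrict to charts on $Z$, and the transition maps are holomorphic. Near $Z$, the composition of such a chart with $q$ consists of the same first integrals. So $q$ is holomorphic if $Z$ and the discs are small enough. Finally, $q\circ\tau=\tau\circ q$, so $\tau|_Z$ is antiholomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dA} L.~C.~de Andr\'es, M.~Fern\'andez, S.~Ivanov, J.~A.~Santisteban, L.~Ugarte, D.~Vassilev, Explicit quaternionic contact structures and metrics with special holonomy, arXiv:0903.1398.

\bibitem{AJS} A.~Ashtekar, T.~Jacobson, L.~Smolin, A new characterization of half-flat solutions to Einstein's equation, \emph{Comm. Math. Phys.} \textbf{115} (1988).

\bibitem{Bes} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Biq} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

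\bibitem{Bry1} R.~L.~Bryant, Recent advances in the theory of holonomy, S\'eminaire Bourbaki, expos\'e 861, arXiv:math/9910059.

\bibitem{Bry2} R.~L.~Bryant, Non-embedding and non-extension results in special holonomy, in \emph{The many facets of geometry}, Oxford Univ. Press, 2010.

\bibitem{CJD} R.~Capovilla, T.~Jacobson, J.~Dell, Gravitational instantons as ${\rm SU}(2)$ gauge fields, \emph{Classical Quantum Gravity} \textbf{7} (1990).

\bibitem{DS} C.~Devchand, A.~Spiro, On pseudo-hyperk\"ahler prepotentials, arXiv:1502.07588.

\bibitem{Duc} D.~Duchemin, Quaternionic contact structures in dimension 7, \emph{Ann. Inst. Fourier} \textbf{56} (2006).

\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.

\bibitem{Fin} J.~Fine, A gauge theoretic approach to the anti-self-dual Einstein equations, arXiv:1111.5005.

\bibitem{FHKS} J.~Fine, Y.~Herfray, K.~Krasnov, C.~Scarinci, Asymptotically hyperbolic connections, arXiv:1512.07109.

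\bibitem{GIO} A.~Galperin, E.~Ivanov, O.~Ogievetsky, Harmonic space and quaternionic manifolds, arXiv:hep-th/9212155.

\bibitem{Gin} S.~G.~Gindikin, Bundles of differential forms and the Einstein equation, \emph{Soviet J. Nuclear Phys.} \textbf{36} (1982).

\bibitem{GNW} A.~R.~Gover, K.~Neusser, T.~Willse, Projective geometry of 3-Sasaki structures, arXiv:2204.08384.

\bibitem{Gra} H.~Grauert, On Levi's problem and the imbedding of real-analytic manifolds, \emph{Ann. of Math.} \textbf{68} (1958).

\bibitem{Gro} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hir} M.~W.~Hirsch, On imbedding differentiable manifolds in Euclidean space, \emph{Ann. of Math.} \textbf{73} (1961).

\bibitem{Hit} N.~J.~Hitchin, The self-duality equations on a Riemann surface, \emph{Proc. London Math. Soc.} \textbf{55} (1987).

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om, M.~Ro\v cek, Hyperk\"ahler metrics and supersymmetry, \emph{Comm. Math. Phys.} \textbf{108} (1987).

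\bibitem{HLW} Z.~Hu, K.~Liu, X.~Wan, Transverse rational curves and the LeBrun--Salamon conjecture, arXiv:2610.10410.

\bibitem{Kod} K.~Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds, \emph{Ann. of Math.} \textbf{75} (1962).

\bibitem{LeB} C.~R.~LeBrun, $\mathcal H$-space with a cosmological constant, \emph{Proc. Roy. Soc. London Ser. A} \textbf{380} (1982).

\bibitem{MOP} S.~Marchiafava, L.~Ornea, R.~Pantilie, Twistor Theory for CR quaternionic manifolds and related structures, arXiv:0905.1455.

\bibitem{MS} I.~Minchev, J.~Slov\'ak, On the existence of local quaternionic contact geometries, arXiv:1711.09420.

\bibitem{OAI} OpenAI, Contact Fano manifolds and the LeBrun--Salamon conjecture, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Swa} A.~Swann, HyperK\"ahler and quaternionic K\"ahler geometry, \emph{Math. Ann.} \textbf{289} (1991).

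\bibitem{Wal} C.~T.~C.~Wall, Classification problems in differential topology IV. Thickenings, \emph{Topology} \textbf{5} (1966).

\bibitem{WB} H.~Whitney, F.~Bruhat, Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels, \emph{Comment. Math. Helv.} \textbf{33} (1959).

\end{thebibliography}

\end{document}
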